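\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Sym}{\operatorname{Sym}}

\title{\normalsize\bf THE COMPLEXITY OF THE HURWITZ UNIQUENESS PROBLEM\\ FOR BRANCHED COVERINGS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that it is coNP-hard to decide whether a branched covering of the sphere is determined by its local degrees, that is, whether a Hurwitz space is connected. For coverings of degree $d$ with three non-simple and at least $2d-1$ simple branch values, the problem is coNP-complete. It can be solved in time $\exp(O(\sqrt d))$, and the exponent $1/2$ is optimal under the Exponential Time Hypothesis. With four non-simple values, the equivalence of two given coverings is at least as hard to decide as graph isomorphism.

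\medskip\noindent
{\sl Keywords}\/: surface, branched covering, Hurwitz space, braid action, passport, computational complexity.

\medskip\noindent
{\sl AMS Classification}\/: 57M12, 14H30, 68Q17.
\end{abstract}

\section*{Introduction and main results}

Let $f:F\to S^2$ and $f':F'\to S^2$ be branched coverings of degree $d$, where $F$ and $F'$ are closed, connected and oriented. They are \emph{equivalent} if there are orientation-preserving homeomorphisms $h$ and $k$ with $f'\circ h=k\circ f$:
$$\begin{CD}
F @>h>> F'\\
@VfVV @VVf'V\\
S^2 @>>k> S^2
\end{CD}$$
The local degrees over a branch value form a partition of $d$. The value is \emph{simple} if this partition is $(2,1^{d-2})$, and \emph{special} otherwise. The \emph{passport} $(\pi_1,\dots,\pi_r;s)$ of $f$ consists of the unordered list of partitions at the special values and the number $s$ of simple values.

The uniqueness problem asks which passports determine the covering up to equivalence. By the work of L\"uroth, Clebsch and Hurwitz \cite{H}, this always happens for $r=0$. The same is true for $r=1$ \cite{Kl}, and Wajnryb \cite{W} classified the coverings with $r=2$. For arbitrary $r$, Kulikov \cite{Ku} proved uniqueness among the coverings with monodromy group $S_d$, provided that $s\ge 3(d-1)$. No general criterion is known for $r\ge3$, although the problem is decidable by finite search (see for instance \cite[Section 5]{RSY}).

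We prove that, unless $\mathrm P=\mathrm{NP}$, no criterion that can be checked in polynomial time exists, already for $r=3$. Call a covering, or its passport, \emph{stable} if $s\ge 2d-1$. In the next statement all integers are written in unary, so the difficulty does not come from large numbers.

\begin{theorem}[Complexity Theorem]\label{main}
Consider the problem of deciding whether a stable passport of degree $d$ determines a unique covering up to equivalence.
\begin{enumerate}
\item[(i)] It belongs to {\rm coNP}. It can be solved in polynomial time for $r\le2$, and in time $\exp(O(\sqrt d))$, apart from reading the input, for each fixed $r$.
\item[(ii)] It is {\rm coNP}-complete for $r=3$, even when $\pi_1=\pi_2=(d)$ and $s\le 2d+1$.
\item[(iii)] Under the Exponential Time Hypothesis, there is no $\delta>0$ for which the instances in {\rm(ii)} can be solved in time $\exp(O(d^{1/2-\delta}))$.
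\end{enumerate}
In particular, the uniqueness problem for arbitrary passports is {\rm coNP}-hard.
\end{theorem}

The proof has a topological part and an arithmetic part. A stable covering factors canonically through a covering which is unbranched over the simple values. We call the latter its \emph{core}, and we decorate it with the local degrees of the other factor. Spare pairs of simple values can be used to undo any difference between two coverings that is not visible in the core. This gives the following classification.

\begin{theorem}\label{class}
Two stable coverings with the same passport are equivalent if and only if their decorated cores are equivalent. Moreover, every decorated covering compatible with a stable passport is the decorated core of a covering with that passport.
\end{theorem}

The decorations are governed by a bin packing condition. Let $\mu$ be a partition of $m$ and $\pi$ a partition of $mn$. We say that $\pi$ \emph{packs into} $\mu$ if the parts of $\pi$ can be distributed among the parts of $\mu$ in such a way that each part $e$ of $\mu$ receives multiples of $e$ with sum $en$.

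\begin{corollary}\label{criterion}
A stable passport $(\pi_1,\dots,\pi_r;s)$ of degree $d$ belongs to at least one covering. It belongs to two inequivalent coverings if and only if, for some divisor $m$ of $d$ with $1<m<d$, there is a realizable tuple $(\mu_1,\dots,\mu_r)$ of partitions of $m$ such that each $\pi_i$ packs into $\mu_i$.
\end{corollary}

In the arithmetic part we encode a Boolean formula with $N$ clauses in such a packing problem, with $d=O(N^{2+\varepsilon})$. The large parts are chosen to be primes, which rules out all cores but one.

Theorem \ref{class} also applies when two coverings are given by their monodromies. In that case the threshold moves from three special values to four.

\begin{corollary}\label{GI}
Equivalence of stable coverings can be decided in polynomial time if $r\le3$. Graph isomorphism reduces in polynomial time to the equivalence of stable coverings with $r=4$ and equal passports.
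\end{corollary}

The closest hardness results that we know of concern different problems. Liberman and Teicher \cite{LT} proved that Hurwitz equivalence is undecidable in certain infinite groups. Mattes, Ushakov and Wei\ss\ \cite{MUW} proved that it is NP-complete to decide whether a product of conjugacy class representatives in a symmetric group can equal the identity.

After the definitions in Section \ref{prelim}, the two corollaries are deduced from Theorem \ref{class} in Section \ref{cors}. Section \ref{moves} introduces the moves on monodromies and uses them to prove Theorem \ref{class}. Theorem \ref{main} is proved in Section \ref{proof}. The last section treats the existence problem in binary notation and says what is left open.

\section{Preliminaries}\label{prelim}

Coverings are connected and homeomorphisms preserve orientation. Partitions are regarded as multisets, and $\ell(\pi)$ is the number of parts of $\pi$. For a permutation $w$, we write $\ell(w)$ for its number of cycles, fixed points included.

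\paragraph{Hurwitz systems.}
Choose a base point, a numbering of the sheets, and a standard system of meridians with the special values first. A covering is then described by its \emph{Hurwitz system}
$$(g_1,\dots,g_r,t_1,\dots,t_s).$$
This is a tuple in $S_d$ with product $1$ which generates a transitive group $G$. The entry $g_i$ has cycle type $\pi_i$, and the $t_j$ are transpositions. Every such tuple comes from a covering. A \emph{Hurwitz move} replaces two adjacent entries $(x,y)$ by $(xyx^{-1},x)$ or by $(y,y^{-1}xy)$. Two systems describe equivalent coverings if and only if they are related by Hurwitz moves and simultaneous conjugation.

Taking signs gives
\begin{equation}\label{parity}
s\equiv\sum_{i=1}^r\bigl(d-\ell(\pi_i)\bigr)\pmod 2,
\end{equation}
and we include this condition in the definition of an abstract passport.

A tuple $(\mu_1,\dots,\mu_r)$ of partitions of $m$ is \emph{realizable} if there are permutations of these cycle types which have product $1$ and generate a transitive group. The trivial partition $(1^m)$ is allowed here.

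\paragraph{Decorated coverings.}
A \emph{decorated covering} of type $(m,n)$, with $n\ge2$, consists of a covering $c:C\to S^2$ of degree $m$, a set of marked points $y_1,\dots,y_r$ containing its branch values, and a partition $\lambda_z$ of $n$ for each point $z$ over a marked point. Equivalences must preserve the set of marked points and the partitions.

Let $e_z$ be the local degree of $c$ at $z$. The decorated covering is \emph{compatible} with the passport $(\pi_1,\dots,\pi_r;s)$ of degree $mn$ if $\pi_i$ is the union of the multisets $e_z\lambda_z$, for $z\in c^{-1}(y_i)$. Thus $c$ has a compatible decoration exactly when each $\pi_i$ packs into the partition of $c$ over $y_i$.

\paragraph{The core.}
Suppose $s\ge1$, and let $H$ be the normal closure of the $t_j$ in $G$. Its orbits $B_1,\dots,B_m$ form a system of blocks for $G$, of a common size $n\ge2$. Since $H$ is generated by transpositions,
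$$H=\Sym(B_1)\times\dots\times\Sym(B_m).$$
In particular, all transpositions of $H$ are conjugate in $G$.

The action on the blocks gives a factorization $f=c\circ f_1$, where $c$ has degree $m$ and is unbranched over the simple values. Mark the special values, and let $\lambda_z$ be the list of local degrees of $f_1$ over $z$. This is the \emph{decorated core} of $f$. Its equivalence class depends only on that of $f$.

In terms of the Hurwitz system, a point $z$ over $y_i$ is a cycle of $g_i$ on the set of blocks. The length of this cycle is $e_z$, and $\lambda_z$ is the cycle type of $g_i^{e_z}$ on any block in it.

\paragraph{Sequences of transpositions.}
We use the following result of Kluitmann \cite{Kl}.

\begin{proposition}\label{kluit}
Two sequences of transpositions in $S_k$ are related by Hurwitz moves if they have the same length, have the same product, and each generates $S_k$.
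\end{proposition}

Every $w\in S_k$ is the product of a sequence of
\begin{equation}\label{length}
k+\ell(w)-2\le 2k-2
\end{equation}
transpositions generating $S_k$. To see this, write $w$ as a product of $k-\ell(w)$ transpositions, and append $\ell(w)-1$ pairs of equal transpositions which connect its cycles.

\paragraph{Complexity.}
We use the NP-completeness of 3-SAT and of {\sc Partition} \cite{GJ}. By the sparsification lemma \cite{IPZ}, the Exponential Time Hypothesis implies that satisfiability of 3-CNF formulas with $N$ clauses cannot be decided in time $2^{o(N)}$.

\paragraph{Primes.}
Besides Bertrand's postulate, we need one consequence of the prime number theorem with its classical error term. For large $q$, any $Z$ consecutive integers between $q/2$ and $q$, where $Z\ge q/(\log q)^4$, include at least $Z/(2\log q)$ primes.

\section{Proofs of corollaries}\label{cors}

Here we take Theorem \ref{class} for granted.

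\begin{proof}[Proof of Corollary \ref{criterion}]
By Theorem \ref{class}, the classes of coverings with the given passport correspond bijectively to the classes of compatible decorated coverings. Exactly one of the latter has $m=1$, because the homeomorphisms of $S^2$ act transitively on ordered $r$-tuples of distinct points. Any other class has $1<m<d$, since $n\ge2$. One exists for a given $m$ precisely when the stated condition holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{GI}]
The passport and the decorated core can be computed from a Hurwitz system in polynomial time. For $r\le3$, a mapping class of the sphere with $r$ marked points is determined by its permutation of those points. So there are at most six mapping classes to try. For each of them we must decide whether two transitive tuples are simultaneously conjugate by a bijection that respects the decorations. Such a bijection is determined by the image of one sheet, so there are at most $m$ candidates. This proves the first statement.

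Now let $X$ and $X'$ be graphs on $\{1,\dots,k\}$. We may assume that $k\ge5$ and that they have the same number of edges, which is at least two. Let $S_k$ act on the set $\Omega$ of unordered pairs, and put $m=|\Omega|$. The permutations $a=(1\ 2)$, $b=(1\ 2\ \cdots\ k)$ and $(ab)^{-1}$ define a covering $c$ of degree $m$, branched over three points $y_1,y_2,y_3$. Its deck group is trivial, since the stabilizer of a pair fixes no other pair.

Take a regular value $y_4$ and identify its fiber with $\Omega$. With $n=4$, decorate all points over $y_1$, $y_2$, $y_3$ by $(4)$, $(3,1)$, $(2,2)$ respectively. Over $y_4$, decorate the edges of $X$ by $(2,1,1)$ and the other pairs by $(1^4)$. The four induced partitions of $d=4m$ are special. Choose $s\in\{2d,2d+1\}$ satisfying \eqref{parity}. Theorem \ref{class} gives a stable covering $f_X$ with this core, and its proof constructs $f_X$ in polynomial time. Define $f_{X'}$ in the same way. The two coverings have the same passport.

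An equivalence between the two decorated cores must fix each $y_i$. A homeomorphism of $S^2$ fixing these four points is isotopic to the identity relative to $y_1,y_2,y_3$. The isotopy moves $y_4$ along a loop, and every homotopy class of loops arises in this way. As the deck group is trivial, the homeomorphism has a unique lift, which acts on $\Omega$ by the monodromy of that loop. Hence the decorated cores are equivalent if and only if some element of $S_k$ carries the edges of $X$ to those of $X'$.
\end{proof}

\section{Moves and the proof of Theorem \ref{class}}\label{moves}

Fix a Hurwitz system with $s\ge2d-1$, and keep the notation $G$, $H$, $B_j$. Hurwitz moves change none of these. The \emph{graph} of a sequence of transpositions has vertices $1,\dots,d$ and one edge for each entry. A \emph{pair} consists of two adjacent equal transpositions. Moving such pairs is a standard device in this subject; compare \cite{Ku}.

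\begin{lemma}\label{pair}
A pair can be moved to any position without changing any entry. If the remaining entries generate $G$, the pair can be replaced by $(\tau,\tau)$, for any transposition $\tau\in H$, without changing the remaining entries.
\end{lemma}

\begin{proof}
Two Hurwitz moves turn $(t,t,x)$ into $(x,t,t)$, because $t^2=1$. Two other moves turn it into $(x,x^{-1}tx,x^{-1}tx)$. So the pair can be conjugated by any element of the group generated by the remaining entries. Finally, the transpositions of $H$ are conjugate in $G$.
\end{proof}

\begin{lemma}\label{spare}
By Hurwitz moves, $(t_1,\dots,t_s)$ can be changed into a sequence $T$ followed by a pair, where the graph of $T$ has the same components as the original graph.
\end{lemma}

\begin{proof}
Entries in different components commute, so they can be sorted by component. Since $s\ge2d-1$, some component has $k$ vertices and $L\ge2k-1$ edges. Let $w\in S_k$ be the product of its entries. Then $L>k+\ell(w)-2$, and these two numbers have the same parity. By Proposition \ref{kluit}, these $L$ entries can be changed into the sequence of \eqref{length} followed by at least one pair.
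\end{proof}

Note that the entries other than the pair in Lemma \ref{spare} still generate $G$.

\begin{lemma}\label{generate}
By Hurwitz moves, we can arrange that the $t_j$ generate $H$, leaving the $g_i$ unchanged.
\end{lemma}

\begin{proof}
Each component of the graph lies in a block. If some block contains two components, extract a pair by Lemma \ref{spare}. By Lemma \ref{pair}, replace it with a pair joining those two components. This lowers the number of components. We repeat until the components are the blocks.
\end{proof}

\begin{lemma}\label{conj}
Suppose that the $t_j$ generate $H$. By Hurwitz moves, any one $g_i$ can be replaced by its conjugate under any element of $H$. The other $g$'s remain unchanged, and the new $t_j$ still generate $H$.
\end{lemma}

\begin{proof}
It suffices to conjugate by a transposition $\tau\in H$. By Lemmas \ref{spare} and \ref{pair}, we may assume that the transpositions consist of a sequence $T$ generating $H$, placed at the end, and the pair $(\tau,\tau)$, placed just before $g_i$. Perform the move
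$$(\tau,\tau,g_i)\longmapsto(\tau,\tau g_i\tau,\tau).$$
Then carry the two copies of $\tau$ to the right of all the $g$'s by moves of the form $(t,g)\mapsto(g,g^{-1}tg)$. They remain transpositions of $H$, and $T$ is untouched.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Equivalent coverings have equivalent decorated cores. Conversely, suppose that the decorated cores of $f$ and $f'$ are equivalent. After applying homeomorphisms, we may assume that they are equal. After an isotopy relative to the special values, which lifts to the core, we may also assume that $f$ and $f'$ have the same simple values.

Use the same meridians for both coverings, and number the sheets so that the blocks correspond. The Hurwitz systems $(g_i,t_j)$ and $(g_i',t_j')$ then have the same group $H$, and $g_i$ and $g_i'$ induce the same permutation of the blocks.

We claim that $g_i$ and $g_i'$ are conjugate under $H$. Take a cycle of blocks of length $e$, and a block $B$ in it. Since the decorations agree, some $u_0\in\Sym(B)$ conjugates $g_i^e|_B$ to $(g_i')^e|_B$. Define $u$ on $g_i^j(B)$, for $0\le j<e$, as $(g_i')^j u_0g_i^{-j}$. Doing this for every cycle of blocks gives $u\in H$ with $ug_iu^{-1}=g_i'$.

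By Lemmas \ref{generate} and \ref{conj}, we may now assume that $g_i=g_i'$ for all $i$, and that both sequences of transpositions generate $H$. Sort these sequences by block. On each block they have the same product, so their lengths there have the same parity.

On a block where the first sequence is longer, Proposition \ref{kluit} changes it into the second sequence followed by pairs. By Lemma \ref{pair}, we transfer these pairs to the blocks where the first sequence is shorter. The total lengths are equal, so we can make the lengths agree on every block. One more application of Proposition \ref{kluit} makes the two systems equal.

It remains to realize a compatible decorated covering of type $(m,n)$. Take $m$ blocks of size $n$, and let $H$ be the product of their symmetric groups. Choose permutations $g_i$ which act on the blocks by the monodromy of $c$, and whose return maps have the cycle types $\lambda_z$. Then $w=(g_1\cdots g_r)^{-1}$ lies in $H$.

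Applying \eqref{length} to each block, write $w$ as a product of at most $2d-2$ transpositions generating $H$. By \eqref{parity}, their number has the parity of $s$, so we can reach length $s$ by appending pairs from $H$. The resulting tuple is transitive and has the required passport and decorated core.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We begin with the upper bounds. The lower bounds take up the remainder of the section.

\paragraph{Upper bounds.}
By Corollary \ref{criterion}, non-uniqueness has a certificate of polynomial size, namely a divisor $m$, a transitive tuple in $S_m$ with product $1$, and the packings. So the problem is in coNP.

For $r\le2$ and $m>1$, the only realizable tuple is $((m),(m))$. Hence uniqueness fails exactly when $r=2$ and all parts of $\pi_1$ and $\pi_2$ have a common divisor $m$ with $1<m<d$.

Now fix $r$. The integers up to $d$ have $\exp(O(\sqrt d))$ partitions in total, so we can run through all $m$ and all $\mu=(\mu_1,\dots,\mu_r)$. Whether $\pi_i$ packs into $\mu_i$ is decided within the same bound by dynamic programming on the sub-multisets of $\pi_i$.

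To decide realizability, let $A(\mu)$ count the tuples of type $\mu$ with product $1$, and let $T(\mu)$ count the transitive ones. Frobenius' formula gives $A(\mu)$ from the character table of $S_m$. That table is computed in time $\exp(O(\sqrt m))$ by tabulating the Murnaghan--Nakayama recursion. Splitting off the orbit of the letter $1$ gives
$$A(\mu)=\sum_{k=1}^m\binom{m-1}{k-1}\sum_\nu T(\nu)\,A(\mu\setminus\nu).$$
Here each $\nu_i$ is a sub-multiset of $\mu_i$ with sum $k$, and $A=1$ in degree zero. This determines all the $T(\mu)$ recursively within the required time, and (i) is proved.

\paragraph{Lower bounds.}
These follow from the next lemma.

\begin{lemma}\label{packing}
Fix $\varepsilon>0$. From a 3-CNF formula with $N$ clauses one can compute, in polynomial time, primes $p=O(N)$ and $q=O(N^{1+\varepsilon})$ with $q>2p$, and a partition $\lambda$ of $pq$, with the following properties.
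\begin{enumerate}
\item[(a)] Exactly $p$ parts exceed $q/2$, and these parts are primes. Some parts are equal to $q$, and some are smaller than $q$.
\item[(b)] The formula is satisfiable if and only if $\lambda$ can be divided into $p$ classes, each with sum $q$.
\end{enumerate}
\end{lemma}

Assume the lemma. Put $d=pq$, and consider the passport $((d),(d),\lambda;s)$, where $s\in\{2d,2d+1\}$ satisfies \eqref{parity}. We claim that it fails to determine the covering if and only if the formula is satisfiable.

If the formula is satisfiable, then $\lambda$ packs into $(1^p)$. Also $(d)$ packs into $(p)$, and $((p),(p),(1^p))$ is realized by $z\mapsto z^p$. So uniqueness fails, by Corollary \ref{criterion}.

Conversely, if uniqueness fails, then $\lambda$ packs into a partition $\mu$ of $q$ or of $p$. Suppose first that $\mu$ is a partition of $q$. A part of $\lambda$ equal to $q$ must be received by a part $e\in\{1,q\}$ of $\mu$. The case $e=1$ would need $q\le p$, and the case $e=q$ would need all parts of $\lambda$ to be multiples of $q$. Both are false.

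So $\mu$ is a partition of $p$. Each of the $p$ large parts of $\lambda$ is a prime greater than $p$, and must therefore be received by a part $e=1$. Such a part receives the total $q$, hence at most one large part. It follows that $\mu=(1^p)$, and the formula is satisfiable by (b).

The claim proves (ii). Moreover $d=O(N^{2+\varepsilon})$. Given $0<\delta<1/2$, choose $\varepsilon$ with $(2+\varepsilon)(1/2-\delta)<1$. An algorithm as in (iii) would then decide satisfiability in time $2^{o(N)}$. This proves (iii).

\medskip
We prove Lemma \ref{packing} in four steps. Encoding incidences by digits is classical \cite{GJ}, and the main task is to keep the numbers nearly linear in $N$. For this we use a grid of high dimension, as in the lower bounds of Marx and Sidiropoulos \cite{MS}, together with the routing argument of Bene\v s \cite{Be} and a sum of squares, as in Behrend's construction \cite{Beh}.

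We may assume that $N$ is large. Fix an integer $D>36/\varepsilon$. Implied constants may depend on $D$.

\paragraph{Step 1: orientations.}
Consider a loopless multigraph with edge weights $w_e$ and vertex targets $b_v$. An orientation is \emph{good} if the edges pointing to each vertex $v$ have total weight $b_v$.

Replace the occurrences of each variable by new variables joined by a cycle of implications. This increases the size linearly, and each variable now occurs at most three times.

For a variable $x$ with $k$ occurrences, take two vertices $x$ and $\bar x$, each with target $k$, and join them by an edge of weight $k$. For a clause $C$ with $h\le3$ literals, take a vertex $C$ with target $h$ and a vertex $\bar C$ with target $h-1$, and join them by $h-1$ edges of weight $1$. For each occurrence of a literal $l$ in $C$, join $l$ to $C$ and $\bar l$ to $\bar C$ by edges of weight $1$.

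Call a literal $l$ true if the edge between $l$ and $\bar l$ points to $l$. The targets at the literal vertices say that all other edges leave the true literals and enter the false ones. If $C$ has $t$ true literals, then $C$ receives $t$ of these edges and $\bar C$ receives $h-t$. The edges between $C$ and $\bar C$ can complete both targets if and only if $t\ge1$.

So a good orientation exists if and only if the formula is satisfiable. The graph has a vertex set $V_0$ of size $O(N)$, degrees at most $5$, and weights and targets at most $3$. A direct count gives
\begin{equation}\label{total}
\sum_v b_v=\sum_e w_e.
\end{equation}
We may subdivide an edge of weight $w$, giving weight $w$ to both halves and target $w$ to the new vertex. This affects neither \eqref{total} nor the existence of a good orientation.

\paragraph{Step 2: positions.}
Let $L=\lceil |V_0|^{1/D}\rceil$, and regard $V_0$ as a subset of $Q=\{0,\dots,L-1\}^D$. Put
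$$(j_1,\dots,j_{2D-1})=(1,2,\dots,D,\dots,2,1),\qquad j_0=j_{2D}=1.$$
Every permutation of $Q$ is a composition of $2D-1$ permutations, the $i$-th of which changes only coordinate $j_i$.

To see this, form a bipartite multigraph on two copies of the set of lines in direction $1$. For each point, draw an edge from its line to the line of its image. This graph is $L$-regular, so by K\"onig's theorem it has a proper edge coloring with colors $0,\dots,L-1$. First change the first coordinate of each point to its color. Then permute each level of the first coordinate, by induction on $D$. Finally correct the first coordinate. All this takes polynomial time.

Divide the edges of our graph greedily into nine matchings. Each matching defines a permutation of $Q$, which exchanges the ends of its edges. Decompose this permutation as above. For an edge of the matching, choose one end and follow its trajectory $z_0,\dots,z_{2D-1}$ to the other end. Subdivide the edge into $e_0,\dots,e_{2D-1}$, and give $e_i$ the \emph{position} $z(e_i)=z_i$.

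If the edge belongs to matching number $a$, then the \emph{label} of $e_i$ consists of $a$, $i$, and the coordinates $j_i$ and $j_{i+1}$ of $z_i$. The \emph{slot} of $e_i$ is the pair $(a,\,i\bmod 2)$. There are at most $K=18DL^2$ labels and $18$ slots.

The subdivided graph has a vertex set $V$ with $|V|\le5D|V_0|$, and it has the following properties.
\begin{enumerate}
\item[(P1)] An edge is determined by its label and its position.
\item[(P2)] The edges at any vertex have distinct slots.
\item[(P3)] For each vertex $v$ there is a coordinate $j(v)$ such that the positions of the edges at $v$ agree in all other coordinates. If $e$ is an edge at $v$ and $e'$ has the same label as $e$, then $z(e')$ and $z(e)$ agree in coordinate $j(v)$.
\end{enumerate}
Indeed, (P1) holds because each stage of the routing is a permutation. In (P3), take $j(v)=j_i$ at the vertex between $e_{i-1}$ and $e_i$, and $j(v)=1$ at an original vertex.

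\paragraph{Step 3: integers.}
Number the labels by distinct integers in $(K,2K]$. We write integers in a mixed radix system with the following digits:
\begin{itemize}
\item one digit in base $10K+1$ for each slot;
\item $D$ position digits in base $5L$;
\item one weight digit in base $16$;
\item a leading digit.
\end{itemize}
The place value of the leading digit is
$$Y=16\,(10K+1)^{18}(5L)^D=O(N^{1+36/D}).$$

Each edge $e$ gives two \emph{items}. Both have leading digit $1$ and position digits $z(e)$. Both have the number of the label of $e$ in its slot, and $0$ in the other slots. Their weight digits are $0$ and $w_e$.

For a vertex $v$, let $t_v$ be the sum of the items of weight digit $0$ of its edges, with the weight digit then changed to $b_v$. Thus $t_v<6Y$. By \eqref{total}, the sum of all the $t_v$ equals the sum of all the items.

\begin{lemma}\label{items}
A good orientation exists if and only if the items can be distributed among the vertices so that each vertex $v$ receives the sum $t_v$.
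\end{lemma}

\begin{proof}
Given a good orientation, give the item of weight digit $w_e$ to the head of $e$, and the other item to its tail.

Conversely, take a distribution. Each vertex receives at most five items, so there are no carries when they are added. Two label numbers always add up to more than $2K$. Therefore, by (P2), the items received by $v$ correspond bijectively to the edges at $v$, and the item corresponding to $e$ comes from an edge $e'$ with the same label as $e$.

Put $u_{v,e}=z(e')-z(e)$. The position digits give $\sum_{e\ni v}u_{v,e}=0$. By (P3), each $u_{v,e}$ vanishes in coordinate $j(v)$, while the vectors $z(e)$ with $e\ni v$ agree in all other coordinates. Hence $\sum_{e\ni v}\langle z(e),u_{v,e}\rangle=0$, and so
$$\sum_{e\ni v}\|z(e')\|^2=\sum_{e\ni v}\|z(e)\|^2+\sum_{e\ni v}\|u_{v,e}\|^2.$$

Now sum over $v$. Every edge has two items and two ends, so the left side and the first term on the right both give $2\sum_e\|z(e)\|^2$. Thus every $u_{v,e}$ is zero, and $e'=e$ by (P1).

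So the two items of each edge go to its two ends. Orient each edge towards the end which receives the item of positive weight digit. The weight digits show that this orientation is good.
\end{proof}

\paragraph{Step 4: primes.}
Put $Z=6Y$ and $I=\lceil(\log Z)^3\rceil$. Choose primes $p$ and $q$ with
$$|V|<p\le2|V|,\qquad 20IZ<q\le40IZ.$$
Then $p=O(N)$ and $q=O(N^{1+\varepsilon})$. Also $p\le Z$, so $q>2p$.

We choose integers $\rho_1,\dots,\rho_I$ with
$$3(I+i)Z\le\rho_i<3(I+i)Z+Z,$$
and an index $i(v)$ for each vertex, so that
$$f_v=q-t_v-\rho_{i(v)}$$
is prime for every $v$. This is done greedily. For fixed $v$ and $i$, the possible values of $q-t_v-\rho_i$ are $Z$ consecutive integers between $q/2$ and $q$. For large $N$ we have $Z\ge q/(\log q)^4$, so a proportion at least $1/(2\log q)$ of them are primes.

By averaging, some choice of $\rho_i$ works for at least that proportion of the vertices which have no index yet. We find it by exhaustive search and give those vertices the index $i$. After $I$ rounds, the number of vertices without an index is at most
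$$|V|\exp\bigl(-I/(2\log q)\bigr),$$
which is less than $1$ for large $N$.

Let $\lambda$ consist of all the items, the two parts $f_v$ and $\rho_{i(v)}$ for each $v\in V$, and $p-|V|$ parts equal to $q$. Its sum is $pq$. The parts exceeding $q/2$ are the $f_v$ and the parts equal to $q$, so (a) holds.

A distribution as in Lemma \ref{items} gives a division of $\lambda$ into $p$ classes with sum $q$. Conversely, take such a division. Each class contains exactly one large part, and each part equal to $q$ is alone in its class. In the class of $f_v$, the remaining parts add up to
\begin{equation}\label{room}
t_v+\rho_{i(v)}<3\bigl(I+i(v)\bigr)Z+2Z.
\end{equation}
This is less than $6(I+1)Z$, so the class contains at most one of the parts $\rho_i$. There are $|V|$ such parts, so it contains exactly one.

By \eqref{room}, the index of that part is at most $i(v)$. These indices are a rearrangement of the numbers $i(v)$, so equality holds for every $v$. Hence the items in the class of $f_v$ have sum $t_v$. By Lemma \ref{items} and Step 1, the formula is satisfiable. This proves (b), and with it Lemma \ref{packing} and Theorem \ref{main}. \hfill$\square$

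\section{Final remarks and open questions}

\begin{remark}
Theorem \ref{class} shows that a stable passport has exactly one class of coverings with monodromy group $S_d$. This is Kulikov's theorem with $2d-1$ in place of $3(d-1)$. The hardness in Theorem \ref{main} lies entirely in detecting the imprimitive coverings.
\end{remark}

Every stable passport is realizable, so Theorem \ref{main} says nothing about Hurwitz's existence problem. For that problem we obtain only a weaker statement, in which parts and their multiplicities are written in binary. It combines a known obstruction (see Pervova and Petronio \cite{PP}) with the classical construction of a weighted path.

\begin{proposition}
In binary notation, realizability is {\rm NP}-hard, even for three partitions satisfying the Riemann--Hurwitz formula in genus zero.
\end{proposition}

\begin{proof}
Let $a_1,\dots,a_k$ be positive integers with sum $2A$, and put $n=2A+1$. Consider the following partitions of $2n$:
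$$(2^n),\qquad (2k+2,\,2^{\,n-k-1}),\qquad \gamma=(2a_1,\dots,2a_k,1,1).$$
They have $2n+2$ parts in total, so the genus is zero. We show that they are realizable if and only if some of the $a_i$ add up to $A$.

A realization is a rational function $f$ with these local degrees over $0$, $\infty$ and $1$. All its zeros and poles have even order, so $f=g^2$ for a rational function $g$. The fibers of $g$ over $1$ and $-1$ divide $\gamma$ into two halves with sum $n$. As $n$ is odd, each half contains one part equal to $1$. The other parts of a half give the required subset.

Conversely, such a subset gives two halves $\gamma_1$ and $\gamma_2$, each containing one part equal to $1$. Put this part first in $\gamma_1$ and last in $\gamma_2$. By parity, the sets $P_1$ and $P_2$ of partial sums meet only in $n$.

Let $\sigma=(1\ 2\ \cdots\ n)$, and let $\alpha_i$ be the cycle running through $P_i$ in decreasing order. Then $x_i=\sigma\alpha_i$ rotates the intervals cut out by $P_i$, so it has type $\gamma_i$. Any two consecutive letters lie in a common cycle of $x_1$ or of $x_2$, so these permutations generate a transitive group. Moreover $x_1^{-1}x_2=\alpha_1^{-1}\alpha_2$ is a single cycle of length $k+1$.

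The triple $(x_1,\,x_1^{-1}x_2,\,x_2^{-1})$ has genus zero, so it defines a rational function $g$ branched over $1$, $\infty$ and $-1$. Its square realizes the three partitions.
\end{proof}

The following problems are not settled by our methods.

\begin{question}
Can realizability be decided in polynomial time when the partitions are written in unary?
\end{question}

\begin{question}
The coverings used in Theorem \ref{main} have large genus. What is the complexity of the uniqueness problem for rational functions?
\end{question}

\begin{question}
Is the equivalence of two coverings, not assumed stable, in {\rm NP}?
\end{question}

\begin{thebibliography}{99}

\bibitem{Beh} F.~A. Behrend, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A. 32 (1946), 331--332.

\bibitem{Be} V.~E. Bene\v s, \emph{Mathematical theory of connecting networks and telephone traffic}, Academic Press, 1965.

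\bibitem{GJ} M.~R. Garey and D.~S. Johnson, \emph{Computers and intractability}, Freeman, 1979.

\bibitem{H} A. Hurwitz, \emph{Ueber Riemann'sche Fl\"achen mit gegebenen Verzweigungspunkten}, Math. Ann. 39 (1891), 1--60.

\bibitem{IPZ} R. Impagliazzo, R. Paturi and F. Zane, \emph{Which problems have strongly exponential complexity?}, J. Comput. System Sci. 63 (2001), 512--530.

\bibitem{Kl} P. Kluitmann, \emph{Hurwitz action and finite quotients of braid groups}, in: Braids, Contemp. Math. 78 (1988), 299--325.

\bibitem{Ku} Vik.~S. Kulikov, \emph{Factorization semigroups and irreducible components of the Hurwitz space}, Izv. Math. 75 (2011), 711--748.

\bibitem{LT} E. Liberman and M. Teicher, \emph{The Hurwitz equivalence problem is undecidable}, arXiv:math/0511153.

\bibitem{MS} D. Marx and A. Sidiropoulos, \emph{The limited blessing of low dimensionality: when $1-1/d$ is the best possible exponent for $d$-dimensional geometric problems}, Proc. 30th Symposium on Computational Geometry, 2014.

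\bibitem{MUW} C. Mattes, A. Ushakov and A. Wei\ss, \emph{Complexity of spherical equations in finite groups}, Proc. SOFSEM 2024.

\bibitem{PP} E. Pervova and C. Petronio, \emph{On the existence of branched coverings between surfaces with prescribed branch data, I}, Algebr. Geom. Topol. 6 (2006), 1957--1985.

\bibitem{RSY} K. Rafi, N. Selinger and M. Yampolsky, \emph{Centralizers in mapping class group and decidability of Thurston equivalence}, arXiv:1902.02645.

\bibitem{W} B. Wajnryb, \emph{Orbits of Hurwitz action for coverings of a sphere with two special fibers}, Indag. Math. (N.S.) 7 (1996), 549--558.

\end{thebibliography}

\end{document}
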